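\documentclass{amsart}

\usepackage{amssymb, enumitem, tikz-cd, hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\of}{\circ}
\newcommand{\hc}{\odot}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\brar}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
\newcommand{\ls}[2]{{}_{#1}#2}
\newcommand{\sq}[9]{\begin{tikzcd}[ampersand replacement=\&]
  #1 \ar[r, "{#5}", "\shortmid" marking] \ar[d, "{#6}"']
     \ar[dr, phantom, "{\scriptstyle\Downarrow\,#9}"] \& #2 \ar[d, "{#7}"] \\
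  #3 \ar[r, "{#8}"', "\shortmid" marking] \& #4
\end{tikzcd}}

\title[The restriction criterion for pointwise Kan extensions]{A short proof of the restriction criterion for pointwise Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{double category, equipment, pointwise Kan extension, tabulation}

\begin{document}

\begin{abstract}
Koudenburg proved that a Kan extension in an equipment with opcartesian tabulations is pointwise exactly when all its restrictions are ordinary Kan extensions. We derive this theorem from the companion and conjoint identities and one square of sets, which commutes because horizontal composition is associative. The comparison with Street's pointwise Kan extensions in $2$-categories is then obtained by direct calculation.
\end{abstract}

\maketitle

\section*{Introduction}

Most Kan extensions met in practice are pointwise: each of their values is a limit or a colimit. Outside ordinary category theory this property has been expressed in two ways. Dubuc \cite{Dubuc70} uses the hom-objects of enriched categories, while Street \cite{Street74} asks that a Kan extension in a $2$-category be stable under pasting with comma squares. Koudenburg \cite{Koudenburg14} connected the two by carrying Dubuc's notion over to double categories. His main result, Theorem~5.11 of \cite{Koudenburg14}, has two parts. In any equipment the restrictions of a pointwise Kan extension are again pointwise Kan extensions. Conversely, in the presence of opcartesian tabulations, a cell whose restrictions are ordinary Kan extensions is a pointwise Kan extension.

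In \cite{Koudenburg14} the two parts have separate proofs. The first part comes from the exactness of certain cartesian cells (Proposition~4.4 there), which rests on a pasting lemma for Kan extensions and a computation of Kan extensions along companions (Lemmas~3.12 and~3.13). For the second part a test cell is precomposed with a tabulation and a cartesian cell, and then factorised twice. The added cells are cancelled using a lemma on horizontal composites of opcartesian and cartesian cells (Lemma~2.14), after which uniqueness is checked.

The proof given here uses none of these four auxiliary results, and obtains both parts from one observation. Every condition in the theorem is a family of factorisation problems for a cell with horizontal source $J$. Such a problem depends on a vertical morphism $f$, along which we restrict, and on a pair $(s,H)$ of a vertical and a horizontal morphism, against which we test. The observation is that \emph{only the composite $s^* \hc H \hc f_*$ matters}. The reason is that in
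\[
  s^* \hc H \hc f_* \hc J
\]
the companion $f_*$ may be bracketed either with $J$ or with $H$. The first part of the theorem is then immediate. So is the second, because an opcartesian tabulation writes any horizontal morphism in the form $s^* \hc H \hc f_*$ with $H$ a unit.

The ingredients are known. The one lemma needed for the theorem is due to Shulman \cite{Shulman08}, and we include its two-line proof. That opcartesian (or `strong') tabulations decompose horizontal morphisms into a conjoint and a companion is standard; see for instance \cite{Aleiferi18}. The case $f = \id$ of the observation is used in \S3.5 of \cite{Koudenburg14} to compare pointwise Kan extensions with Wood's indexed limits \cite{Wood82}. Our contribution is to absorb $f$ together with $s$, and to notice that the whole theorem follows. Koudenburg later extended his theorem to augmented virtual double categories, in Theorem~4.31 of \cite{Koudenburg15} and Theorem~3.20 of \cite{Koudenburg22}; the latter already replaces tabulations by cells that are merely cocartesian in a suitable sense. An analogue for $\infty$-categories is given by Riehl and Verity in \S5.2 of \cite{Riehl-Verity17}. We use horizontal composites throughout, and make no claim about these virtual settings.

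In \S1 we fix our notation for double categories, and in \S2 we recall equipments and prove Shulman's lemma. In \S3 we recall Kan extensions and prove the observation above. In \S4 we deduce the theorem, followed by its two consequences for Street's notion. We finish by noting that the same argument works under a weaker hypothesis, which is satisfied by additive profunctors.

\section{Double categories}

We use the terminology of \cite{Koudenburg14}; see \cite{Grandis-Pare99} and \cite{Shulman08} for background. A double category $\K$ has objects, vertical morphisms $f \colon A \to C$, horizontal morphisms $J \colon A \brar B$ and cells
\[
  \sq{A}{B}{C}{D}{J}{f}{g}{K}{\phi}
\]
We describe this cell as $\phi \colon J \Rar K$ \emph{with sides} $(f,g)$, and call it \emph{horizontal} if its sides are identities. Vertical composition is written $\of$, from right to left, with identity cells $\id_J$. Horizontal composition is written $\hc$, from left to right, with units $1_A$ and unit cells $1_f$, the latter functorial in $f$. Horizontal composition is associative and unital up to coherent invertible horizontal cells. We omit these, as we may since every double category is equivalent to a strict one (Theorem~7.5 of \cite{Grandis-Pare99}). Besides associativity, our calculations use the unit and interchange laws
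\[
  1_f \hc \phi = \phi = \phi \hc 1_g
  \qquad\text{and}\qquad
  (\psi \of \phi) \hc (\xi \of \chi) = (\psi \hc \xi) \of (\phi \hc \chi).
\]

For $H \colon X \brar Y$, $s \colon X \to M$ and $t \colon Y \to M$ we write
\[
  [s,H,t] = \{\text{cells } H \Rar 1_M \text{ with sides } (s,t)\}.
\]
The objects and vertical morphisms of $\K$ form a $2$-category $V(\K)$ whose cells $s \Rar t$ are the elements of $[s,1_X,t]$. These are composed using $\hc$, and whiskered by vertical composition with unit cells.

\section{Equipments}

All we need to know about equipments is how to factorise a cell through an extension. We first give the definitions.

\begin{definition}
A cell $\phi \colon H \Rar K$ with sides $(s,f)$ is \emph{opcartesian} if, for all $L$, $h$ and $k$, the assignment $\xi \mapsto \xi \of \phi$ is a bijection from the cells $K \Rar L$ with sides $(h,k)$ to the cells $H \Rar L$ with sides $(h \of s, k \of f)$. In that case $K$ is an \emph{extension} of $H$ along $s$ and $f$. The cell $\phi$ is \emph{cartesian} if it becomes opcartesian on reversing the vertical direction of $\K$. In that case $H$ is a \emph{restriction} of $K$, denoted $K(s,f)$.
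\end{definition}

Being universal, extensions and restrictions are unique up to invertible horizontal cells that commute with their defining cells.

\begin{definition}
A \emph{companion} $f_*$ and a \emph{conjoint} $f^*$ of $f \colon C \to A$ are horizontal morphisms that come with cells
\[
  \sq{C}{C}{C}{A}{1_C}{\id}{f}{f_*}{\ls f\eta} \quad
  \sq{C}{A}{A}{A}{f_*}{f}{\id}{1_A}{\ls f\eps} \quad
  \sq{C}{C}{A}{C}{1_C}{f}{\id}{f^*}{\eta_f} \quad
  \sq{A}{C}{A}{A}{f^*}{\id}{f}{1_A}{\eps_f}
\]
satisfying
\[
  \ls f\eps \of \ls f\eta = 1_f, \qquad \ls f\eta \hc \ls f\eps = \id_{f_*}, \qquad
  \eps_f \of \eta_f = 1_f, \qquad \eps_f \hc \eta_f = \id_{f^*}.
\]
An \emph{equipment} is a double category in which every vertical morphism has a chosen companion and conjoint.
\end{definition}

The next lemma is part of Theorem~4.1 of \cite{Shulman08} and its proof. It holds for any choice of companions and conjoints. In particular, when one of its vertical morphisms is an identity we may take the horizontal unit, with identity cells, and drop the corresponding factor.

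\begin{lemma}[Shulman] \label{shulman}
Let $s \colon X \to M$, $H \colon X \brar C$ and $f \colon C \to A$ be morphisms in an equipment. The cell
\[
  \omega = \eta_s \hc \id_H \hc \ls f\eta \colon H \Rar s^* \hc H \hc f_*
\]
is opcartesian, and a cell $\chi \colon H \Rar L$ with sides $(h \of s, k \of f)$ factors through it as
\[
  \chi^\sharp = (1_h \of \eps_s) \hc \chi \hc (1_k \of \ls f\eps).
\]
Dually, all cells of the form $\ls f\eps \hc \id_J \hc \eps_g \colon f_* \hc J \hc g^* \Rar J$ are cartesian.
\end{lemma}

\begin{proof}
For $\chi$ as above, and $\xi \colon s^* \hc H \hc f_* \Rar L$ with sides $(h,k)$, interchange gives
\begin{align*}
  \chi^\sharp \of \omega
    &= (1_h \of \eps_s \of \eta_s) \hc \chi \hc (1_k \of \ls f\eps \of \ls f\eta) = \chi, \\
  (\xi \of \omega)^\sharp
    &= (1_h \hc \xi \hc 1_k) \of (\eps_s \hc \eta_s \hc \id_H \hc \ls f\eta \hc \ls f\eps) = \xi.
\end{align*}
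Reversing the vertical direction swaps companions with conjoints and $\eta$ with $\eps$, which gives the last assertion.
\end{proof}

\section{Kan extensions and their restrictions}

From now on $\K$ is an equipment, and $\kappa$ denotes a cell of the form
\[
  \sq{A}{B}{M}{M}{J}{r}{d}{1_M}{\kappa}
\]
The following definition combines the ordinary Kan extensions of Grandis and Par\'e \cite{Grandis-Pare08} with the pointwise ones of Koudenburg; see Definitions~3.1 and~3.9 of \cite{Koudenburg14}.

\begin{definition}[Grandis and Par\'e; Koudenburg]
Given $s \colon X \to M$ and $H \colon X \brar A$, we call $\kappa$ \emph{universal at} $(s,H)$ if the map
\[
  - \hc \kappa \colon [s,H,r] \to [s, H \hc J, d]
\]
is a bijection. The cell $\kappa$ defines $r$ as the \emph{right Kan extension} of $d$ along $J$ if it is universal at all pairs of the form $(s,1_A)$, and as the \emph{pointwise right Kan extension} if it is universal at all pairs $(s,H)$.
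\end{definition}

For horizontal cells $\theta \colon H' \Rar H$ and $\zeta \colon J' \Rar J$ we have
\begin{equation} \label{naturality}
  (\psi \of \theta) \hc (\kappa \of \zeta) = (\psi \hc \kappa) \of (\theta \hc \zeta).
\end{equation}
So universality is unaffected when $H$ or $J$ is replaced by an isomorphic horizontal morphism.

The \emph{restriction of $\kappa$ along} $f \colon C \to A$ is the composite
\[
  \kappa_f \in [r \of f, J(f,\id), d]
\]
of $\kappa$ with a cartesian cell $J(f,\id) \Rar J$. By \eqref{naturality} its universality does not depend on the choice of this cartesian cell. In particular we may take $\kappa_{\id} = \kappa$.

We can now make the observation of the introduction precise.

\begin{proposition} \label{key}
Let $K \colon M \brar A$ be an extension of $H \colon X \brar C$ along $s \colon X \to M$ and $f \colon C \to A$. Then $\kappa_f$ is universal at $(s,H)$ if and only if $\kappa$ is universal at $(\id_M,K)$.
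\end{proposition}

\begin{proof}
By Lemma~\ref{shulman} and \eqref{naturality} we may take $K = s^* \hc H \hc f_*$ and
\begin{equation} \label{restriction}
  \kappa_f = \kappa \of (\ls f\eps \hc \id_J) = (1_r \of \ls f\eps) \hc \kappa.
\end{equation}
The square
\[
  \begin{tikzcd}[column sep=5em, row sep=3em]
    {[s, H, r \of f]} \ar[r, "{- \hc \kappa_f}"] \ar[d, "{\eps_s \hc - \hc (1_r \of \ls f\eps)}"']
      & {[s, H \hc f_* \hc J, d]} \ar[d, "{\eps_s \hc -}"] \\
    {[\id_M, K, r]} \ar[r, "{- \hc \kappa}"']
      & {[\id_M, K \hc J, d]}
  \end{tikzcd}
\]
commutes, as both paths send $\psi$ to $\eps_s \hc \psi \hc (1_r \of \ls f\eps) \hc \kappa$. Its vertical maps are the bijections $(-)^\sharp$ of Lemma~\ref{shulman}, for $(s,H,f)$ on the left and for $(s, H \hc f_* \hc J, \id_B)$ on the right. Hence the top map is bijective if and only if the bottom one is.
\end{proof}

\section{The restriction criterion}

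In this section we prove Koudenburg's theorem and then compare with Street's definition. The hypothesis of the theorem involves the tabulations of \cite{Grandis-Pare99}, in the form given in Definition~5.6 of \cite{Koudenburg14}.

\begin{definition}
A \emph{tabulation} of a horizontal morphism $K$ is a cell $\pi \colon 1_T \Rar K$, with sides $(p,q)$ say, that has the following properties.
\begin{enumerate}[label=(T\arabic*)]
  \item Every cell $1_X \Rar K$ equals $\pi \of 1_x$ for a unique $x \colon X \to T$.
  \item Let $x \colon X \to T$, $y \colon Y \to T$ and $H \colon X \brar Y$. If $\alpha \in [p \of x, H, p \of y]$ and $\beta \in [q \of x, H, q \of y]$ satisfy $\alpha \hc (\pi \of 1_y) = (\pi \of 1_x) \hc \beta$, then there is a unique $\xi \in [x,H,y]$ with $1_p \of \xi = \alpha$ and $1_q \of \xi = \beta$.
\end{enumerate}
We say that $\K$ \emph{has opcartesian tabulations} if every horizontal morphism has a tabulation that is an opcartesian cell.
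\end{definition}

The following is Theorem~5.11 of \cite{Koudenburg14}.

\begin{theorem}[Koudenburg] \label{main}
Let $\kappa \in [r,J,d]$ be a cell in an equipment $\K$, with $J \colon A \brar B$ and $r \colon A \to M$, and consider these conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $\kappa$ defines $r$ as the pointwise right Kan extension of $d$ along $J$;
  \item for every $f \colon C \to A$, the restriction $\kappa_f$ defines $r \of f$ as the pointwise right Kan extension of $d$ along $J(f,\id)$;
  \item for every $f \colon C \to A$, the restriction $\kappa_f$ defines $r \of f$ as the right Kan extension of $d$ along $J(f,\id)$.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent and imply \textup{(c)}. If $\K$ has opcartesian tabulations then all three are equivalent.
\end{theorem}

\begin{proof}
We compare the conditions with
\begin{enumerate}
  \item[(d)] $\kappa$ is universal at $(\id_M,K)$ for every $K \colon M \brar A$.
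\end{enumerate}
The implications (b) $\Rar$ (a) $\Rar$ (d) and (b) $\Rar$ (c) are the specialisations $f = \id_A$, $s = \id_M$ and $H = 1_C$ respectively. Proposition~\ref{key} gives (d) $\Rar$ (b). It also shows that (c) says that $\kappa$ is universal at $(\id_M,K)$ whenever $K$ is an extension of a horizontal unit. If $\K$ has opcartesian tabulations then every $K$ is such an extension, so that (c) $\Rar$ (d).
\end{proof}

Condition (d) is essentially Wood's definition of indexed limit \cite{Wood82}. Properties (T1) and (T2) have played no part so far. They serve only to supply comma objects below.

\subsection{Comparison with Street's definition}
Let $j \colon B \to A$, and let $e \colon r \of j \Rar d$ be a cell of $V(\K)$. It defines $r$ as the \emph{right Kan extension of $d$ along $j$ in $V(\K)$} if the map
\[
  [s,1_A,r] \to [s \of j, 1_B, d], \qquad \psi \mapsto (\psi \of 1_j) \hc e
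\]
is bijective for every $s \colon A \to M$.

A \emph{comma object} of $f \colon C \to A$ and $j$ consists of morphisms $p \colon T \to C$ and $q \colon T \to B$ and a cell $\lambda \colon f \of p \Rar j \of q$, with two properties. First, for each $X$ the assignment $x \mapsto (p \of x, q \of x, \lambda \of 1_x)$ is a bijection from the morphisms $X \to T$ to the triples $(u \colon X \to C,\ v \colon X \to B,\ f \of u \Rar j \of v)$. Second, for $x,y \colon X \to T$ the assignment $\xi \mapsto (1_p \of \xi, 1_q \of \xi)$ is a bijection from the cells $x \Rar y$ to the pairs $(\alpha \colon p \of x \Rar p \of y,\ \beta \colon q \of x \Rar q \of y)$ that satisfy
\begin{equation} \label{comma}
  (1_f \of \alpha) \hc (\lambda \of 1_y) = (\lambda \of 1_x) \hc (1_j \of \beta).
\end{equation}
Comma objects are unique up to isomorphism, so that their choice does not affect the following definition, from \S4 of \cite{Street74}.

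\begin{definition}[Street]
Suppose that $V(\K)$ has comma objects. The cell $e$ defines $r$ as the \emph{pointwise right Kan extension of $d$ along $j$ in $V(\K)$} if for every $f \colon C \to A$, with comma object $(p,q,\lambda)$ of $f$ and $j$, the cell $(1_r \of \lambda) \hc (e \of 1_q)$ defines $r \of f$ as the right Kan extension of $d \of q$ along $p$ in $V(\K)$.
\end{definition}

The next two results are Proposition~5.12 and Corollary~5.13 of \cite{Koudenburg14}. Comma objects are constructed as in Proposition~5.9 there.

\begin{proposition}[Koudenburg] \label{street}
Let $\K$ be an equipment with opcartesian tabulations. Then $V(\K)$ has comma objects. Given $e \colon r \of j \Rar d$, let $\kappa \in [r,j^*,d]$ be the unique cell with $e = \kappa \of \eta_j$. Then $e$ defines $r$ as the pointwise right Kan extension of $d$ along $j$ in $V(\K)$ if and only if $\kappa$ defines $r$ as the pointwise right Kan extension of $d$ along $j^*$ in $\K$.
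\end{proposition}

\begin{proof}
Given $f \colon C \to A$, let $\pi \colon 1_T \Rar f_* \hc j^*$ be an opcartesian tabulation, with sides $(p,q)$. Put $\gamma = \ls f\eps \hc \eps_j$, which is cartesian by Lemma~\ref{shulman}, and $\lambda = \gamma \of \pi$. Composition with $\gamma$ identifies the cells $1_X \Rar f_* \hc j^*$ with the triples $(u,\ v,\ f \of u \Rar j \of v)$, so (T1) gives the first property of a comma object. By interchange \eqref{comma} reads
\[
  \gamma \of \bigl(\alpha \hc (\pi \of 1_y)\bigr) = \gamma \of \bigl((\pi \of 1_x) \hc \beta\bigr).
\]
The bracketed cells have the same sides, so $\gamma$ cancels and (T2) gives the second property.

By Lemma~\ref{shulman} we have $\kappa = (1_r \of \eps_j) \hc e$. Using \eqref{restriction}, the cell in Street's definition is therefore
\[
  (1_r \of \lambda) \hc (e \of 1_q)
  = \bigl((1_r \of \ls f\eps) \hc (1_r \of \eps_j) \hc e\bigr) \of \pi
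  = \kappa_f \of \pi.
\]
Street's condition at $f$ thus asks that, for all $s \colon C \to M$, the assignment
\[
  \psi \mapsto (\psi \of 1_p) \hc (\kappa_f \of \pi) = (\psi \hc \kappa_f) \of \pi
\]
be a bijection $[s,1_C,r \of f] \to [s \of p, 1_T, d \of q]$. Since $\pi$ is opcartesian, this means that $\kappa_f$ is universal at $(s,1_C)$. So Street's condition is condition (c) of Theorem~\ref{main}.
\end{proof}

\begin{corollary}[Koudenburg]
Let $\K$ be an equipment with opcartesian tabulations, and let $\pi$ be an opcartesian tabulation of $J$, with sides $(p,q)$. A cell $\kappa \in [r,J,d]$ defines $r$ as the pointwise right Kan extension of $d$ along $J$ if and only if $\kappa \of \pi$ defines $r$ as the pointwise right Kan extension of $d \of q$ along $p$ in $V(\K)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{shulman} and \eqref{naturality} we may take $J = p^* \hc q_*$ and $\pi = \eta_p \hc \ls q\eta$. Then $\kappa \of \pi = \kappa' \of \eta_p$, where $\kappa' = \kappa \of (\id_{p^*} \hc \ls q\eta)$. For $\psi \in [s,H,r]$ we have
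\[
  \psi \hc \kappa' = (\psi \hc \kappa) \of (\id_{H \hc p^*} \hc \ls q\eta),
\]
and the last factor is opcartesian by Lemma~\ref{shulman}. Hence $\kappa$ and $\kappa'$ are universal at the same pairs $(s,H)$. Now apply Proposition~\ref{street} to $e = \kappa' \of \eta_p$.
\end{proof}

\subsection{A weaker hypothesis}
The proof of Theorem~\ref{main} shows that (a) and (c) test one natural map on two classes of objects. Both classes lie in the category $\mathcal H(M,A)$ of horizontal morphisms $M \brar A$ and horizontal cells. They need not coincide, as long as the smaller one generates the larger.

\begin{proposition}
In Theorem~\ref{main}, condition \textup{(c)} implies \textup{(a)} whenever $\mathcal H(M,A)$ is the closure of the extensions of horizontal units under colimits that are preserved by $- \hc J \colon \mathcal H(M,A) \to \mathcal H(M,B)$.
\end{proposition}

\begin{proof}
As $\eps_r$ and $\eps_d$ are cartesian, the map $[\id_M,K,r] \to [\id_M, K \hc J, d]$ can be read as a map $\Hom(K,r^*) \to \Hom(K \hc J, d^*)$ between sets of horizontal cells. It is natural in $K$ by \eqref{naturality}. Both its source and its target turn the colimits in question into limits, so the class of those $K$ for which it is bijective is closed under these colimits. If (c) holds then this class contains the extensions of units, by Proposition~\ref{key}. Thus (d) holds, and hence (a).
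\end{proof}

\begin{example}
Consider the equipment of small $\Ab$-enriched categories, additive functors and additive profunctors, and let $I$ be the category with one object whose endomorphism ring is $\mathbb Z$. Every $K \colon M \brar A$ is the cokernel of a map between direct sums of representables $M(-,m) \otimes A(a,-) \cong m^* \hc a_*$, and these are extensions of $1_I$. Since $- \hc J$ preserves colimits, (a), (b) and (c) are equivalent here, as one expects from the theory of enriched limits in \S3.1 of \cite{Kelly82}.

However, this equipment does not have opcartesian tabulations. A profunctor $I \brar I$ is an abelian group $G$. A cell $1_T \Rar G$ with sides $(p,q)$ is a family of elements $g_t \in G$, indexed by the objects of $T$, such that $q(u)g_t = p(u)g_{t'}$ for all $u \colon t \to t'$. Suppose that $(g_t)$ is a tabulation of $G = (\mathbb Z/2)^2$. By (T1) with $X = I$, every element of $G$ is some $g_t$. The function $h \colon G \to \mathbb Z/2$ that vanishes exactly at $0$ commutes with multiplication by integers, so $(h(g_t))$ is a cell with the same sides. It does not factor through $(g_t)$, because $h$ is not additive.
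\end{example}

\end{document}
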